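# Vortex nucleation below the thermodynamic critical frequency in a rotating deep optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the threshold for vortex nucleation in a trapped Bose–Einstein condensate depends on the depth of a rotating square optical lattice. For the conservative Gross–Pitaevskii equation we prove that the threshold vanishes in the deep-lattice limit, and we find the vortex pattern in closed form. For the tight-binding equation with tunneling $J$ we prove upper and lower bounds of order $J^{1/4}$, while the thermodynamic critical frequency stays bounded away from zero. Dissipation of strength $\gamma$ restores a threshold of order $\sqrt\gamma$. Well above the conservative threshold, the time-averaged vortex number obeys Feynman's relation with the area of the nonrotating cloud.

## I. Introduction

A deep optical lattice (OL) divides a Bose–Einstein condensate (BEC) into an array of Josephson junctions [1]. Rotating the lattice subjects the array to an effective magnetic field. Tung *et al.* used a weak rotating OL to pin vortices [2], and Williams *et al.* reached the Josephson regime [3]. The second experiment found vortices below the thermodynamic critical frequency $\Omega_c$. Their number grew linearly with the rotation frequency $\Omega$, with no sign of centrifugal expansion.

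Kato *et al.* simulated this experiment with the dissipative Gross–Pitaevskii (GP) equation [4]. Their threshold stayed above $0.2$ trap frequencies, and they treated $\Omega_c$ as a lower bound for it. They obtained a nearly linear vortex number after adding the Gaussian envelope of the lattice beams. Nucleation below $\Omega_c$ was left unexplained.

The closest later work is by Jezek and Capuzzi [5]. Using a superposition of localized orbitals, they expressed vortex positions through the phase differences between sites. Their conservative simulations showed frozen populations and running phases, as in self-trapping [6]. They bounded the vortex number within a window proportional to the cloud diameter and took its midpoint as a linear estimate. Subsequent papers treat prepared four-site states, which can contain vortices at any $\Omega$ [7], and dipolar supersolids [8]. To our knowledge, the dependence of the threshold on lattice depth has not been derived for a condensate that starts in its ground state.

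Here we derive it. Our main result is that the threshold $\Omega_{\rm nuc}$ of the conservative tight-binding dynamics satisfies

$$
\Omega_{\rm nuc}\asymp J^{1/4}\ll\Omega_c\qquad (J\to0),
$$

where $\asymp$ means that the ratio lies between two positive constants. For the continuum equation we prove $\Omega_{\rm nuc}\to0$ without assuming a tight-binding description. We also show that dissipation blocks the mechanism, and we obtain the exact mean vortex number.

Section II defines the model and the vortex charges. Section III solves the deep-lattice dynamics. Section IV treats the threshold, the dissipation and the vortex number, and Sec. V concludes.

## II. Formulation of the problem

In trap units, the two-dimensional equation of Ref. [4] is

$$
(i-\gamma)\partial_t\psi=\Big[H_0+\frac{r^2}{2}-\Omega(t)L_z+g|\psi|^2-\mu(t)\Big]\psi, \tag{1}
$$

with $H_0=-\frac12\nabla^2+V_0(\sin^2kx+\sin^2ky)$. The function $\mu(t)$ is the expectation value of the other terms in the bracket, which keeps $\|\psi\|_2=1$. We consider finite-energy solutions obeying the usual energy balance; see Ref. [9] for the dissipative Cauchy problem.

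The initial state is the nonrotating ground state. The function $\Omega(t)$ is Lipschitz for $t\ge0$, with $0\le\Omega(t)\le\Omega_{\max}$. If $\gamma>0$ we require $\Omega_{\max}<1$. A *sudden start*, as in Ref. [4], means constant $\Omega$ for $t\ge0$.

The sites are $\mathbf r_j=d(m,n)$ with $d=\pi/k$, and $Q_j$ is the unit cell centered at $\mathbf r_j$. Let $\phi>0$ be the periodic ground state of $H_0$, normalized on one cell, with energy $E_0$. Put $\ell=(2V_0k^2)^{-1/4}$. We use two standard facts about the Mathieu problem for small $\ell$ [10]:

1. $E_0\asymp\ell^{-2}$ and $\int_{Q_0}\phi^4\asymp\ell^{-2}$. On $Q_0$, $\phi+\ell|\nabla\phi|\le C\ell^{-1}e^{-cr^2/\ell^2}$.
2. $\phi$ is the lowest Neumann eigenfunction of $H_0$ on a cell, and the next eigenvalue is at least $E_0+\ell^{-2}/2$.

The *deep-lattice limit* is $V_0\to\infty$ with $d$ and the on-site interaction $U=g\int_{Q_0}\phi^4>0$ fixed. Thus $g\asymp\ell^2$. Fixing $U$ removes the growth of the cloud with $V_0$, which Ref. [4] identifies as an artifact of the two-dimensional reduction.

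The Thomas–Fermi populations are

$$
\rho_j=\frac{(R^2-r_j^2)_+}{2U},\qquad \sum_j\rho_j=1 .
$$

The *cloud* $S$ is the set of sites with $r_j<R$. We assume that $R^2>2d^2$ and that no site has $r_j=R$. Let $K$ be the largest $|m|$ in $S$, let $\overline{r^2}$ be the mean of $r_j^2$ over $S$, and put $\sigma^2=\sum_S(r_j^2-\overline{r^2})^2$.

Under rotation the site energies are $\epsilon_j=(1-\Omega^2)r_j^2/2$. Define

$$
\rho_j^\Omega=\rho_j+\frac{\Omega^2}{2U}\big(r_j^2-\overline{r^2}\big)\quad(j\in S), \tag{2}
$$

and $\rho_j^\Omega=0$ elsewhere. For $\Omega<1$ these populations are positive on $S$. On $S$, the sum $\epsilon_j+U\rho^\Omega_j$ has the constant value $\mu_\Omega=(R^2-\Omega^2\overline{r^2})/2$.

Let $\zeta$ be a smooth real cutoff supported in $Q_0$ and equal to one for $r\le d/4$. With $\mathbf A_j=\Omega\hat{\mathbf z}\times\mathbf r_j$, the site amplitudes are

$$
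c_j=\langle f_j,\psi\rangle=\sqrt{N_j}\,e^{i\theta_j},\qquad f_j=e^{i\mathbf A_j\cdot\mathbf r}\,\zeta(\mathbf r-\mathbf r_j)\,\phi(\mathbf r).
$$

The phases are followed continuously in time. A bond from $k$ to $j$ has Peierls phase $A_{kj}=\mathbf A_k\cdot\mathbf r_j$ and gauge-invariant phase $a_{kj}=\theta_j-\theta_k-A_{kj}$. Writing $\beta=\Omega d^2$, we have

$$
a^x_{m,n}=\theta_{m+1,n}-\theta_{m,n}+\beta n,\qquad a^y_{m,n}=\theta_{m,n+1}-\theta_{m,n}-\beta m .
$$

As is usual for Josephson arrays [11], we count vortices by plaquette charges. With $I(a)=\lfloor a/2\pi+1/2\rfloor$, the charge is

$$
q_{m,n}=I(a^x_{m,n+1})-I(a^x_{m,n})+I(a^y_{m,n})-I(a^y_{m+1,n}). \tag{3}
$$

This is the winding number of the field obtained by interpolating $c_je^{i\mathbf A_j\cdot\mathbf r}$ with bilinear tent functions. Indeed, along a bond that field equals $e^{isA_{kj}}[(1-s)c_k+sc_je^{-iA_{kj}}]$ for $0\le s\le1$. Its phase therefore changes by $\theta_j-\theta_k-2\pi I(a_{kj})$.

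A plaquette belongs to the cloud if its four corners do. We define $\Omega_{\rm nuc}$ as the infimum of the frequencies at which a sudden start ever produces a charged plaquette in the cloud. We define $\Omega_c$ as the infimum of those at which a ground state has one.

A phase slip alone need not create a vortex, since a whole line of bonds could slip at once. The next lemma excludes this. Let $D(t)$ be the largest value of $|\theta_j-\theta_{j'}|$, where $j\in S$ and $j'$ is its mirror image in either coordinate axis.

**Lemma.** *Let the block $B_M=\{|m|,|n|\le M\}$ lie in $S$, and suppose that $D<\beta M$ during a time interval. If the mean of the two differences $\theta_{M,\pm M}-\theta_{M-1,\pm M}$ crosses $\pi$ in that interval, the block acquires positive total charge.*

*Proof.* The sum of Eq. (3) over the block telescopes to

$$
\sum_{m=-M}^{M-1}\big[I(a^x_{m,M})-I(a^x_{m,-M})\big]+\sum_{n=-M}^{M-1}\big[I(a^y_{-M,n})-I(a^y_{M,n})\big].
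$$

In each bracket the first argument exceeds the second by at least $2(\beta M-D)>0$. Hence every bracket is nonnegative. At the crossing, $a^x_{M-1,M}>\pi>a^x_{M-1,-M}$, so one bracket is positive. ∎

## III. Dynamics of a BEC in the deep-lattice limit

Rigorous tight-binding reductions are known for one-dimensional nonrotating problems [12]. For our purpose an energy argument is enough.

**Theorem 1.** *In the deep-lattice limit, the populations and phase differences on $S$ converge, uniformly on bounded time intervals, to those of*

$$
(i-\gamma)\dot C_j=(\epsilon_j+U|C_j|^2-\lambda)C_j,\qquad C_j(0)=\sqrt{\rho_j}, \tag{4}
$$

*where $\lambda=\sum_j(\epsilon_j+U|C_j|^2)|C_j|^2$.*

*Proof.* Constants may depend on the site and the time interval, but not on $\ell$.

*Step 1: energy bound.* Put

$$
e=\langle H_0-E_0\rangle=\tfrac12\int\phi^2|\nabla(\psi/\phi)|^2,\qquad X=\langle r^2\rangle,
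$$

$$
W=e+\frac X2+\frac g2\int|\psi|^4,\qquad F=W-\Omega\langle L_z\rangle .
$$

Since $\phi$ is real, the Cauchy–Schwarz inequality gives $\int r\,|{\rm Im}(\bar\psi\nabla\psi)|\le\sqrt{2eX}\le W$. Therefore

$$
\dot F=-2\gamma\|\partial_t\psi\|_2^2-\dot\Omega\langle L_z\rangle\le|\dot\Omega|W .
$$

If $\Omega_{\max}<1$, then $F\ge(1-\Omega_{\max})W$. If $\gamma=0$ and $\Omega_{\max}$ is arbitrary, then $|\dot X|\le2W$ and $F+\Omega_{\max}^2X\ge W/2$.

The trial function $\sum_j\sqrt{\rho_j}f_j$, taken at $\Omega=0$, shows that $W(0)\le C$. In both cases Gronwall's inequality gives $W\le C$. It follows that $\mu-E_0$ is bounded.

*Step 2: localization.* On $Q_j$ write $\psi=b_j\phi+\chi_j$ with $\chi_j\perp\phi$. The Neumann gap gives $\sum_j\|\chi_j\|_2^2\le2\ell^2e$. Also $\frac12\|\nabla\chi_j\|_2^2\le e+E_0\|\chi_j\|_2^2\le C$. The two-dimensional Gagliardo–Nirenberg inequality then yields $g\|\chi_j\|_4^4\le C\ell^4$.

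On $Q_j$, the difference $f_j-\phi$ is $O(\ell)$ in the norm $\|\cdot\|_2+g^{1/4}\|\cdot\|_4$. Hence $c_j=b_j+O(\ell)$, and in the same norm

$$
\psi=c_jf_j+O(\ell)\quad\text{on }Q_j. \tag{5}
$$

*Step 3: equation for $c_j$.* Let $H=H_0+r^2/2-\Omega L_z$ and $\mathbf s=\mathbf r-\mathbf r_j$. Let $L_s$ be the angular momentum about $\mathbf r_j$. Direct calculation gives

$$
(H-E_0-\epsilon_j)f_j=e^{i\mathbf A_j\cdot\mathbf r}\Big[H_0-E_0-\Omega L_s+\frac{\Omega^2s^2}{2}+\frac{1-\Omega^2}{2}(r^2-r_j^2)\Big]\zeta(\mathbf s)\phi .
$$

Every term except the one containing $L_s$ is $O(\ell)$ in $L^2$. That term is bounded in $L^2$, and it is orthogonal to $f_j$ because $\zeta\phi$ is real. By Eq. (5), $\langle f_j,(H-E_0-\epsilon_j)\psi\rangle=O(\ell)$.

Next, $\partial_tf_j=i(\dot{\mathbf A}_j\cdot\mathbf s)f_j$ is $O(\ell)$ in $L^2$. Finally, Eq. (5) and Hölder's inequality give $g\langle f_j,|\psi|^2\psi\rangle=U|c_j|^2c_j+O(\ell)$. Altogether,

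$$
(i-\gamma)\dot c_j=\big[\epsilon_j+U|c_j|^2-(\mu-E_0)\big]c_j+O(\ell). \tag{6}
$$

*Step 4: the limit.* The $c_j$ are uniformly Lipschitz. Along a subsequence, each converges uniformly to some $C_j$, and $\mu-E_0$ converges weakly to a bounded real function $\lambda$. The bounds on $X$ and $\sum\|\chi_j\|_2^2$ give $\sum|C_j|^2=1$.

At $t=0$, Eq. (5) shows that $\liminf W\ge\frac12\sum_j(r_j^2|C_j|^2+U|C_j|^4)$. The trial function of Step 1 asymptotically attains the minimum of this strictly convex function of the populations. Its minimizer is $\rho$, and the ground state is positive, so $C_j(0)=\sqrt{\rho_j}$.

By Eq. (6), the $C_j$ obey the differential equation in (4). They stay zero outside $S$ and nonzero on $S$. For $\gamma>0$, conservation of the norm fixes $\lambda$ as stated. For $\gamma=0$, $\lambda$ affects only a common phase. The limiting populations and phase differences are therefore independent of the subsequence. ∎

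For $\gamma=0$, Eq. (4) gives $N_j=\rho_j$ and, up to a common phase, $\theta_j=\frac12r_j^2\int_0^t\Omega^2dt'$. With $\alpha=d^2\int_0^t\Omega^2dt'$,

$$
a^x_{m,n}=\alpha\big(m+\tfrac12\big)+\beta n,\qquad a^y_{m,n}=\alpha\big(n+\tfrac12\big)-\beta m. \tag{7}
$$

Equations (3) and (7) give the whole vortex pattern for any ramp. Since $I$ is nondecreasing, every charge is nonnegative, so there are no antivortices. At constant $\Omega$ the pattern has period $T_r=4\pi/(\Omega d)^2$, and vortices run through the channels between the sites however small $\Omega$ is.

**Corollary.** *For Eq. (1) with $\gamma=0$ and fixed $U$, $\Omega_{\rm nuc}\le CV_0^{-1/20}$ at large $V_0$.*

*Proof.* For a sudden start with $\Omega\le1/2$, $F$ is conserved. The error in Eq. (6) is then uniform in time. Applying Eq. (6) to the stationary state at $\Omega=0$ shows that $r_j^2/2+UN_j(0)$ is constant on $S$ up to $O(\ell)$.

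Hence $N_j(t)=N_j(0)+O(\ell t)$. Up to a common phase, $\theta_j=\Omega^2r_j^2t/2+O(\ell(1+t)^2)$. For $t\le8/(\Omega d)^2$ the error is $O(\ell/\Omega^4)$. It is below $\min(\beta/2,1/4)$ when $\Omega\ge C\ell^{1/5}$ with $C$ large. The Lemma then applies with $M=1$. ∎

## IV. Comparison with experiment and simulation

### A. Critical rotation frequency

To find the sharp dependence on tunneling, we use the standard tight-binding equation for a rotating lattice [13],

$$
i\dot c_j=-J\sum_{k\sim j}e^{iA_{kj}}c_k+(\epsilon_j+U|c_j|^2)c_j,\qquad\sum_j|c_j|^2=1. \tag{8}
$$

Here $k\sim j$ denotes nearest neighbors on the infinite lattice. The rotation starts suddenly from the nonrotating ground state $\eta$. By strict convexity of the energy in the populations, $\eta$ is unique up to a phase. We take it positive, and it has the symmetries of the square.

Let $w$ be the smallest value of $\sqrt{\rho_j\rho_k}$ over bonds in $S$. For any block $B_M\subset S$, put

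$$
\nu_-^4=\frac{128\,Uw}{\sigma^2},\qquad \nu_+^4=\frac{512\,KR^2}{M(2M-1)^2d^4},\qquad t_1=\frac{8}{(2M-1)\Omega^2d^2}.
$$

**Theorem 2.** *Fix $\nu<\nu_-$. There is $\Omega_0>0$ such that the following hold for all sufficiently small $J$.*

*(a) If $\Omega\le\nu J^{1/4}$, no plaquette of the cloud is ever charged.*

*(b) If $\nu_+J^{1/4}\le\Omega<1$, the block $B_M$ has positive charge at some time before $t_1$.*

*(c) If $\Omega\le\Omega_0$, no ground state has a charged plaquette in the cloud.*

*In particular, $\nu J^{1/4}\le\Omega_{\rm nuc}\le\nu_+J^{1/4}$ and $\Omega_c\ge\Omega_0$.*

*Proof.* The conserved energy is

$$
E_\Omega[c]=G_\Omega(N)-2J\sum_{\rm bonds}\sqrt{N_jN_k}\cos a_{kj},\qquad G_\Omega(N)=\sum_j\Big(\epsilon_jN_j+\frac U2N_j^2\Big).
$$

The tunneling term has modulus at most $4J$. By Eq. (2),

$$
\Delta_\Omega(N):=G_\Omega(N)-G_\Omega(\rho^\Omega)=\frac U2\|N-\rho^\Omega\|^2+\sum_{j\notin S}(\epsilon_j-\mu_\Omega)N_j , \tag{9}
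$$

where $\|\cdot\|$ is the Euclidean norm. For small $\Omega$, the coefficients in the last sum are bounded below by a positive constant. They do not exceed their values at $\Omega=0$.

Put $w_{kj}=(\rho_k^\Omega\rho_j^\Omega)^{1/2}$ and $e_\Omega=G_\Omega(\rho^\Omega)-2J\sum_{\rm bonds}w_{kj}$. If $E_\Omega[c]\le e_\Omega+CJ$, then $\Delta_\Omega=O(J)$, so $\|\sqrt N-\sqrt{\rho^\Omega}\|\to0$. Uniformly over such states and over small $\Omega$,

$$
E_\Omega[c]=e_\Omega+\Delta_\Omega(N)+2J\sum_{{\rm bonds\ in\ }S}w_{kj}(1-\cos a_{kj})+o(J). \tag{10}
$$

*(a)* The trial state $\sqrt\rho$ has energy $e_0$ at $\Omega=0$. Equation (10) therefore gives $\Delta_0(\eta^2)=o(J)$. Since $\|\rho-\rho^\Omega\|=\Omega^2\sigma/2U$ and $\Omega^4=O(J)$, Eqs. (9) and (10) give

$$
E_\Omega[\eta]\le e_\Omega+\frac{\Omega^4\sigma^2}{8U}+o(J).
$$

This bound holds along the whole trajectory. In particular, the amplitudes on $S$ never vanish.

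The bond phases start near zero, and the evolution preserves the fourfold rotation symmetry. If one bond phase reached $\pm\pi$, four would do so together. By Eq. (10), that requires an energy of at least $e_\Omega+16Jw-o(J)$. This is impossible because $\nu^4\sigma^2/8U<16w$. Thus every $I(a)$ in the cloud stays zero.

*(b)* We have $\eta\to\sqrt\rho$, and the chemical potential $\mu_J$ of $\eta$ tends to $R^2/2$. The stationary equation then gives

$$
\frac{r_j^2}{2}+U\eta_j^2=\mu_J+O(J)\quad(j\in S),\qquad \eta_k=O(J)\quad(k\notin S).
$$

Put $\kappa^2=8JR^2$ and $\delta=Jt_1$. The hypothesis on $\Omega$ implies

$$
\kappa^2t_1^2\le M/K\le1,\qquad J=O(\delta),\qquad \delta/\Omega=O(J^{1/4}).
$$

Equation (8) gives $\big|\frac{d}{dt}|c_j|\big|\le2J$, so $|c_j|=\eta_j+O(\delta)$ for $t\le t_1$. On $S$, after removing the common phase $-\mu_Jt$,

$$
\dot\theta_j=\frac{\Omega^2r_j^2}{2}-U(N_j-\eta_j^2)+O(J),\qquad
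\dot N_j=2J\sum_{k\sim j,\;k\in S}\eta_j\eta_k\sin a_{kj}+O(J\delta). \tag{11}
$$

Integrating, and using $Jt_1^2=O(1)$,

$$
\theta_j(t)=\frac{\Omega^2r_j^2t}{2}-2UJ\int_0^t(t-t')\sum_{k\sim j,\;k\in S}\eta_j\eta_k\sin a_{kj}(t')\,dt'+O(\delta). \tag{12}
$$

Every bond has $U\sqrt{\rho_j\rho_k}<R^2/2$, so $U\sum_k\eta_j\eta_k\le2R^2$ for small $J$. The middle term of Eq. (12) is then at most $\kappa^2t^2/4\le1/4$ in modulus. The mean difference in the Lemma starts at zero and is at least $4-\frac12-O(\delta)>\pi$ at $t_1$.

It remains to bound $D$. A mirror reflection preserves $\eta$ and $r_j$ and reverses $A_{kj}$, where $|A_{kj}|\le\beta K$. Subtracting Eq. (12) from its mirror image gives

$$
D(t)\le\kappa^2\int_0^t(t-t')\,[D(t')+\beta K]\,dt'+O(\delta).
$$

Iterating this inequality,

$$
D(t)\le\beta K(\cosh\kappa t-1)+O(\delta). \tag{13}
$$

For $x\le1$ we have $\cosh x-1\le0.55x^2$. Hence $D\le0.55\beta M+O(\delta)<\beta M$, and the Lemma applies.

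*(c)* The trial state $\sqrt{\rho^\Omega}$ has energy at most $e_\Omega+CJ\Omega^2$. Around a charged plaquette, the principal values of the bond phases sum to $2\pi q-2\beta$. If $\beta\le\pi/3$, one of them has modulus at least $\pi/3$. By Eq. (10), a ground state with such a plaquette would have energy at least $e_\Omega+J\min w_{kj}-o(J)$. This is a contradiction for $\Omega\le\Omega_0$, with $\Omega_0$ small and independent of $J$. ∎

The exponent comes from the usual self-trapping balance [6]. Switching on the centrifugal potential leaves the populations with an excess energy of order $\Omega^4$, while a phase slip costs an energy of order $J$. The excess is unrelated to the angular momentum of a vortex, so $\Omega_c$ is not a lower bound for nucleation.

With $E_R=k^2/2$, the standard formula is $J\simeq(4/\sqrt\pi)E_R(V_0/E_R)^{3/4}e^{-2\sqrt{V_0/E_R}}$ [1]. At fixed $U$ and $d$, the threshold of Eq. (8) is therefore

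$$
\Omega_{\rm nuc}\asymp(V_0/E_R)^{3/16}\exp\Big(-\tfrac12\sqrt{V_0/E_R}\Big).
$$

It eventually falls below $\Omega_c$, which is the trend reported in Ref. [3]. Taking $M=1$ shows that the vortices reach the four central plaquettes. We do not obtain quantitative agreement with the observed $\Omega\approx0.05$. For $d=0.83$ and $V_0=100$, the formula above gives $J^{1/4}\approx0.5$, which is outside the asymptotic regime.

### B. Effect of dissipation

The damping in Eq. (1) changes the populations without any tunneling. This stops the running phases. For $j\in S$, put $y_j=(r_j^2-\overline{r^2})/(R^2-r_j^2)$, which increases strictly with $r_j$.

**Theorem 3.** *Consider Eq. (4) with $\gamma>0$ and a sudden start. Then*

$$
\theta_j(t)=\frac1{2\gamma}\ln\frac{N_j(t)}{\rho_j}\;\longrightarrow\;\frac1{2\gamma}\ln(1+\Omega^2y_j)\qquad(t\to\infty). \tag{14}
$$

*No vortex ever appears if $\gamma\le1/2$, $\beta K\le1$ and $\Omega^2\le\gamma U\min_S\rho_j/\sigma$. A vortex appears in $B_M\subset S$ if*

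$$
1+\Omega^2y_{M,M}>e^{2\pi\gamma}\,(1+\Omega^2y_{M-1,M}). \tag{15}
$$

*Consequently $\Omega_{\rm nuc}\asymp\sqrt\gamma$ as $\gamma\to0$.*

*Proof.* By Eq. (4), $\dot C_j/C_j$ is a real multiple of $\gamma+i$. This gives the equality in (14).

Put $x_j=N_j-\rho_j^\Omega$, $\bar x=\sum_jN_jx_j$ and $\Gamma=2\gamma U/(1+\gamma^2)$. Then $\dot N_j=-\Gamma N_j(x_j-\bar x)$, and so

$$
\frac{d}{dt}\frac{\|x\|^2}{2}=-\Gamma\sum_jN_j(x_j-\bar x)^2,\qquad
\frac{d}{dt}\sum_{j\in S}\rho_j^\Omega\ln\frac{\rho_j^\Omega}{N_j}=-\Gamma\|x\|^2 .
$$

The relative entropy in the second identity is nonnegative. Thus $\|x\|^2$ is integrable and nonincreasing, and it tends to zero. This gives the limit in (14).

Monotonicity also gives $|N_j-\rho_j|\le2\|x(0)\|=\Omega^2\sigma/U$. Under the first set of conditions, $|N_j/\rho_j-1|\le\gamma$. Hence $|\theta_j|\le1$, and every bond has $|a|\le3<\pi$.

The solution depends on $j$ only through $r_j$, so $D=0$. Under condition (15), the difference in the Lemma tends to a value above $\pi$, and the Lemma applies. For small $\gamma$, condition (15) reads $\Omega^2>2\pi\gamma[1+O(\gamma)]/(y_{M,M}-y_{M-1,M})$. ∎

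By Theorem 1, these conclusions carry over to Eq. (1) in a sufficiently deep lattice, with the absence of vortices holding on any fixed time interval. A simulation of fixed duration and fixed $\gamma>0$, as in Ref. [4], therefore retains a threshold however deep the lattice is.

### C. Rotation frequency vs. vortex number

Let $N_v$ be the total charge of the cloud's plaquettes, and let $\mathcal A$ be their total area. This area is set by the nonrotating state.

**Theorem 4.** *(a) Let $\gamma=0$, and let any ramp end at a constant $\Omega>0$. In the deep-lattice limit of Eq. (1), averages over any subsequent interval of length $T_r$ satisfy*

$$
\langle N_v\rangle=\frac{\Omega\mathcal A}{\pi},\qquad
\big\langle(N_v-\langle N_v\rangle)^2\big\rangle\le39K. \tag{16}
$$

*(b) For Eq. (8) with a sudden start and $\Omega<1$, the average over $[0,T_r]$ is $(1+o(1))\,\Omega\mathcal A/\pi$ as $J/\Omega^4\to0$.*

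*Proof. (a)* By Theorem 1, the charges converge to those given by Eq. (7), except at finitely many times. They are bounded, so the averages converge too.

Column $m$ of the cloud's plaquettes extends from $-h_m$ to $h_m$, and likewise for rows. As in the Lemma, $N_v$ is a sum of boundary terms, one for each column and each row. With $z=\alpha(m+\frac12)$, each has the form

$$
I(z+\beta h_m)-I(z-\beta h_m)=\frac{\beta h_m}{\pi}-s(z+\beta h_m)+s(z-\beta h_m). \tag{17}
$$

Here $s(a)=a/2\pi-I(a)$ is the sawtooth function with zero mean. During $T_r$, $z$ covers an integer number of periods. The column heights $2h_m$ add up to $\mathcal A/d^2$, and so do the row widths. This gives the mean.

The sawtooth terms have frequencies $p=|2m+1|<2K$ in the variable $\alpha/2$, with at most eight terms for each $p$. The nonzero Fourier coefficients of $s$ have modulus $1/(2\pi|l|)$. As in Franel's integral [14], the covariance of two terms therefore has modulus at most $\gcd(p,p')^2/(12pp')$.

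Writing $p=u\gcd(p,p')$ and $p'=v\gcd(p,p')$, we bound the variance by

$$
\frac{64}{12}\sum_{u,v\ge1}\frac{2K}{uv\max(u,v)}=32\,K\sum_{l\ge1}l^{-3}<39K .
$$

The equality uses Euler's sum $\sum_v v^{-2}\sum_{u\le v}u^{-1}=2\sum_l l^{-3}$.

*(b)* The estimates (11)–(13) hold on $[0,T_r]$ with $\delta=JT_r=o(\Omega^2)$ and $\kappa T_r\to0$. They give $D=o(\beta)$ and $\dot\theta_j=\Omega^2[r_j^2/2+o(1)]$.

Each boundary term is then the left side of Eq. (17) with half-width $\beta h_m(1+o(1))$. Its center $z(t)$ starts at zero and moves at $1+o(1)$ times its speed in (a). Change variables from $t$ to $z$. Since $I$ is monotone, the term lies between two terms with constant half-widths $\beta h_m(1\pm o(1))$.

The range of $z$ is an integer number of periods, up to an $o(1)$ piece next to a multiple of $2\pi$. That piece contributes nothing when $\beta$ is small, and a relative $o(1)$ otherwise. Summing over columns and rows gives the claim. ∎

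For a large cloud, $\mathcal A\simeq\pi R^2$. Equation (16) then becomes $\langle N_v\rangle\simeq\Omega R^2$ with the nonrotating radius, the line found in Ref. [3]. No Gaussian envelope is needed, and part (a) also holds for $\Omega\ge1$.

Compared with the estimate of Ref. [5], the linear law is now an exact time average. The root-mean-square deviation is $O(\sqrt K)$, whereas the earlier window has width of order $K$. By part (b), the law persists throughout $J^{1/4}\ll\Omega<\Omega_c$.

## V. Conclusion

Conservative mean-field dynamics in a sufficiently deep rotating OL produces both qualitative features reported in Ref. [3]: nucleation below $\Omega_c$ and a vortex number linear in $\Omega$. In the tight-binding equation the threshold has exact order $J^{1/4}$. In the continuum equation it tends to zero with depth, while phenomenological dissipation raises it to order $\sqrt\gamma$.

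Our statements concern plaquette charges at fixed on-site interaction, rather than individual zeros of $\psi$ inside the barriers. The exponent $1/4$ is proved for Eq. (8); for Eq. (1) we prove only the weaker bound of the Corollary. The best constant between $\nu_-$ and $\nu_+$, and a quantitative account of the experiment at its actual depths, remain open.
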